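# Homological stability for polynomials with squarefree shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove homological stability, with twisted coefficients and in a linear range, for the spaces of complex polynomials $f$ such that $f+h_1,\dots,f+h_k$ are squarefree, and we prove the geometric Chowla conjecture over $\mathbb C$.

**Contents.** 1. Introduction. 2. Notation. 3. The spaces of polynomials and of sections. 4. Results. 5. Preparatory material. 6. Proof of the results. 7. Applications.

## 1. Introduction

In this paper we prove homological stability, with twisted coefficients, for the complex varieties that underlie the Chowla and Hardy–Littlewood conjectures for polynomials.

The precise statements are in §4, and two of them concern an arbitrary plane curve. Here we explain the basic example. Fix distinct $h_1,\dots,h_k\in\mathbb C[T]$ and, for $n>\max\deg h_j$, let
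$$U_n=\{f\text{ monic of degree }n\;:\; f+h_1,\dots,f+h_k\text{ are squarefree}\}.$$
Ordering the roots of each $f+h_j$ gives a covering $Y_n\to U_n$ with group $S_n^k$.

Over a finite field, the trace formula expresses correlations of arithmetic functions of the $f+h_j$ through the isotypic parts of the cohomology of $Y_n$. The Möbius function corresponds to the sign character, and the von Mangoldt function to the hook partitions. The two conjectures therefore suggest that these parts vanish or stabilize in a range of degrees linear in $n$. For the sign character, this is the geometric Chowla conjecture proposed by Ellenberg [El].

Our first result covers all representations. If $n\ge 8(k+1)(i+1)$, then
$$H^i(Y_n,\mathbb Q)\simeq\bigoplus_{|\lambda^1|,\dots,|\lambda^k|\le 8i+2}\big(V(\lambda^1)_n\boxtimes\dots\boxtimes V(\lambda^k)_n\big)^{\oplus m_i(\lambda^1,\dots,\lambda^k)},\tag{1}$$
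with multiplicities independent of $n$. Here $V(\lambda)_n$ is the irreducible representation with partition $(n-|\lambda|,\lambda)$.

We also identify the stable integral homology of all abelian coverings of $U_n$. If the differences $h_j-h_{j'}$ are squarefree, for instance constant, then $f\mapsto(f,f')$ induces
$$H_i(U_n,M)\simeq H_i\big(\Omega^2(\textstyle\bigvee_k S^3),M\big),\qquad n\ge(3k+2)(i+1),\tag{2}$$
for every local system $M$ on the double loop space.

The difficulty lies at infinity, where the $k$ discriminants come together. We use the Lefschetz hyperplane theorem for perverse sheaves to restrict to a small subvariety at infinity, chosen in special position so that each of its points is a polynomial with many double roots. Near such a point we can move the double roots while leaving all worse clusters of roots exactly fixed (Lemma 5.2.1). Each double root then gives one degree of vanishing.

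The local analysis is topological, and we do not treat positive characteristic. Our method gives (1) for shifts, but not for an arbitrary curve.

For $k=1$, the space $U_n$ classifies the braid group and the results are known: see Arnold [Ar] and Segal [Se] for constant coefficients, De Concini–Procesi–Salvetti [DPS] and Callegaro [Ca] for abelian coefficients, and Church–Farb [CF] for (1). For $k\ge2$, Vassiliev's method [Va, Au] handles constant coefficients, and we use it in §5.3. It does not reach the sign character or other partitions far from the trivial one. In cohomological degree zero, the problem is the computation of Galois groups made by Bary-Soroker [BS] and Carmon–Rudnick [CR]. Sawin and Shusterman [SS] proved the Chowla and twin prime conjectures over $\mathbb F_q[T]$ for $q$ large in terms of the characteristic, by a method specific to positive characteristic. As far as we know, neither (1) nor the twisted case of (2) was known for $k\ge2$.

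The idea of combining Artin vanishing with the vanishing of stalks along a special hyperplane appears, for arrangements, in the work of Cohen, Dimca and Orlik [CDO].

## 2. Notation

Varieties are complex and carry the classical topology. We use the middle perversity $t$-structure on algebraically constructible complexes with coefficients in a field [BBD]. A local system on a smooth variety of dimension $n$ lies in ${}^pD^{\ge n}$.

A *form of degree $m$* is a polynomial of degree at most $m$, viewed as a section of $\mathcal O(m)$ on $\mathbb P^1$. If nonzero, it has $m$ roots in $\mathbb P^1$. We write $S$ for a form of degree one vanishing at $\infty$.

A *meridian* of an irreducible component of a hypersurface is a small positive loop around a general point of that component. It is well defined up to conjugacy.

The *depth* of the irreducible representation $V(\lambda)_n$ of $S_n$ is $|\lambda|$, the number of boxes below the first row.

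## 3. The spaces of polynomials and of sections

### 3.1. $U_n$ and $U'_n$

Let
$$F(T,X)=\sum_{l=0}^d a_l(T)X^l=F_1\cdots F_k,$$
where the $F_j$ are irreducible, pairwise non-proportional, and of positive degree in $X$. Let $\mathcal C=\bigcup\mathcal C_j$ be the curve $F=0$, and set $e=\deg a_d$. We always assume that $n$ is *admissible*:
$$n\ge4,\qquad \deg a_l+ln<e+dn\quad\text{for }l<d.$$
Let $A_n$ be the affine space of monic polynomials of degree $n$.

Let $\Sigma\subset\mathbb P^1$ consist of $\infty$, the zeros of $a_d$, and the zeros of the discriminant of $F$ with respect to $X$. Near a point outside $\Sigma$, the curve consists of $d$ disjoint branches $X=\varphi(T)$. Let $\mathcal T_j\subset\mathbb C^3$ be the closure of the set of jets $(z,\varphi(z),\varphi'(z))$ of the branches of $\mathcal C_j$. It is an irreducible curve. Set $\mathcal T=\bigcup\mathcal T_j$.

A *section* is a continuous map $s=(u,v):\mathbb C\to\mathbb C^2$. A *hit* of $s$ is a point $z$ with $(z,s(z))\in\mathcal T$.

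Let $\Delta_j\subset A_n$ be the set of $f$ such that $(f,f')$ hits $\mathcal T_j$. It is the image, under a finite map, of an affine bundle of rank $n-2$ over $\mathcal T_j$. Hence it is an irreducible hypersurface. Set
$$U_n=A_n\setminus\bigcup_j\Delta_j,\qquad U'_n=\{f\in A_n: F(T,f)\text{ is squarefree}\}.$$
One obtains $U'_n$ from $U_n$ by removing the hyperplanes $f(z)=x$, for $(z,x)$ a singular point of $\mathcal C$.

By Hermite interpolation, a general $f\in\Delta_j$ lies on none of the other hypersurfaces just mentioned, and $F(T,f)$ has a single multiple root, which is double. Thus $H_1(U_n,\mathbb Z)=\mathbb Z^k$, with the meridians $\gamma_1,\dots,\gamma_k$ as a basis, and each $\gamma_j$ acts on the roots of $F(T,f)$ as a transposition.

### 3.2. $Y_n$

The *case of shifts* is $F=\prod_j(X+h_j)$, with $n>\max\deg h_j$. Here $d=k$, $e=0$, and $U_n$ is the space of the introduction. Its covering $Y_n$ parametrizes $f\in U_n$ together with an ordering of the roots of each $f+h_j$.

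For constant shifts, $Y_n$ is a Prouhet–Tarry–Escott variety: its points are $k$ tuples of $n$ distinct numbers, with equal power sums in degrees less than $n$ and with prescribed differences in degree $n$.

### 3.3. $\Gamma_n$

The sections with $u=z^n+o(|z|^n)$ and $v=o(|z|^n)$ form an affine Banach space for the supremum norm with weight $(1+|z|)^{-n}$. By admissibility, hits are bounded, locally uniformly on this space. The sections without hits therefore form an open subset $\Gamma_n$. The *jet map* $U_n\to\Gamma_n$ is $f\mapsto(f,f')$.

### 3.4. The compactification

Let $V$ be the space of forms of degree $n$, and let $t(g)$ be the coefficient of $T^n$ in $g\in V$. We identify $A_n$ with $\{t\ne0\}\subset\mathbb P=\mathbb P(V)$ by $f=g/t(g)$. Set
$$G(g)=\sum_l a_l\,g^l\,t(g)^{d-l},$$
a form of degree $e+dn$. If $t(g)\neq0$, its roots are those of $F(T,f)$. If $t(g)=0$, it equals $a_dg^d$.

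Let $g\ne0$ and $t(g)=0$. A root of $g$ is *bad* if it lies in $\Sigma$ or has multiplicity at least three. A *good double root* is a root of multiplicity two outside $\Sigma$. We write $b(g)$ for the number of bad roots, counted with multiplicity, and $r(g)$ for the number of good double roots.

## 4. Results

### 4.1. The results for shifts

**Theorem 4.1.1 (Stability for the ordered coverings).** *Consider the case of shifts, and let $i\ge0$.*

*(i) If $n\ge(4k+5)(i+1)$, then every irreducible constituent of $H^i(Y_n,\mathbb Q)$ has depth at most $8i+2$ with respect to each factor of $S_n^k$.*

*(ii) If $n\ge8(k+1)(i+1)$, then the multiplicity of $V(\lambda^1)_n\boxtimes\dots\boxtimes V(\lambda^k)_n$ in $H^i(Y_n,\mathbb Q)$ is independent of $n$, for all $\lambda^1,\dots,\lambda^k$.*

**Remark 4.1.2.** The ranges do not depend on the partitions. They depend on the shifts only through $k$ and the condition $\deg h_j<n$.

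### 4.2. The results for an arbitrary curve

Let $F$ be as in §3.1.

**Theorem 4.2.1 (Vanishing).** *Let $U$ be $U_n$ or $U'_n$. Let $L$ be a local system on $U$ of finite rank over any field. Assume that, for some $j$, the meridian of $\Delta_j$ acts on $L$ without the eigenvalue $1$. Then*
$$H^i(U,L)=0\qquad\text{if } n\ge(3d+2)(i+1)+e.$$

**Theorem 4.2.2 (Stable homology with abelian coefficients).**

*(i) The space $\Gamma_n$ is connected, and the jet map identifies $H_1(\Gamma_n,\mathbb Z)$ with $\mathbb Z^k$. The weak homotopy type of $\Gamma_n$, together with this identification, is independent of $n$.*

*(ii) For every module $M$ over $\mathbb Z[\mathbb Z^k]$, the jet map induces an isomorphism*
$$H_i(U_n,M)\simeq H_i(\Gamma_n,M)\qquad\text{if } n\ge(3d+2)(i+1)+e.$$

## 5. Preparatory material

### 5.1. The Lefschetz theorem

We use the following standard facts ([BBD, §§4.1, 4.2]; for the first, see also [dCM, §5.1]). Let $K\in{}^pD^{\ge m}(X)$.

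1. If $X$ is affine, then $H^i_c(X,K)=0$ for $i<m$ (Artin vanishing).
2. If $D\subset X$ is locally defined by one equation, then $K|_D\in{}^pD^{\ge m-1}$.
3. The direct image of $K$ under a map with fibres of dimension at most $\delta$ lies in ${}^pD^{\ge m-\delta}$.

**Lemma 5.1.1.** *Let $X\to\mathbb P$ be finite, let $K\in{}^pD^{\ge m}(X)$, and let $Z\subset X$ be the preimage of an intersection of $m-c$ arbitrary hyperplanes. Then $H^i(X,K)\to H^i(Z,K)$ is injective for $i\le c$.*

*Proof.* The preimage $D$ of one hyperplane has affine complement. By fact 1, restriction to $D$ is injective in degrees at most $m-1$. By fact 2, we can repeat the argument on $D$ with $m-1$ in place of $m$. ∎

### 5.2. The local structure at infinity

Let $U$ be $U_n$ or $U'_n$, and let $\widehat U\subset V\setminus\{0\}$ be its preimage.

**Lemma 5.2.1 (Moving the double roots).** *Let $g\ne0$ satisfy $t(g)=0$ and*
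$$r(g)+e+d\,b(g)\le n.\tag{3}$$
*Let $z_1,\dots,z_r$ be its good double roots. Then $g$ has a basis of neighborhoods $B\subset V$ such that $B\cap\widehat U$ is the total space of a fibre bundle with fibre $\Phi_1\times\dots\times\Phi_r$, where $\Phi_a$ is a disc with $d$ punctures.*

*The punctures of $\Phi_a$ correspond to the branches of $\mathcal C$ over $z_a$. If a branch belongs to $\mathcal C_j$, then a small loop around its puncture is a meridian of $\Delta_j$. This loop exchanges the two roots of $F(T,f)$ near $z_a$ on that branch and fixes the other roots.*

*Proof.* Throughout, $g_1$ is a form close to $g$.

*Step 1: local equations.* Let $\Theta$ consist of the bad roots of $g$ and the zeros of $a_d$. The form $G(g_1)$ has exactly $w=e+d\,b(g)$ roots near $\Theta$. Let $W(g_1)$ be a form of degree $w$ with these roots, depending holomorphically on $g_1$.

Near any other root of $g$ we have $G(g_1)=a_d\prod_l(g_1-t\varphi_l)$, where $t=t(g_1)$ and the $\varphi_l$ are the branches. For $t\ne0$, different factors have no common zero there. So no multiple root appears near a simple root of $g$ outside $\Sigma$.

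Near $z_a$, write the branches as $\varphi_{a,l}$. The function $g_1-t\varphi_{a,l}$ has a unique critical point near $z_a$. Its critical value $v_{a,l}(g_1)$ is holomorphic in $g_1$, with differential at $g$
$$dv_{a,l}(h)=h(z_a)-t(h)\,\varphi_{a,l}(z_a).\tag{4}$$
Thus $\widehat{U'_n}$ is defined near $g$ by
$$t\cdot\operatorname{disc}W\cdot\prod_{a,l}v_{a,l}\ne0.$$
For $\widehat{U_n}$, some irreducible factors of the germ $\operatorname{disc}W$ are omitted.

Put $v_a=v_{a,1}$. The functions $v_{a,l}$ and $v_a$ agree on $t=0$, so
$$v_{a,l}=v_a-t\,\psi_{a,l}$$
with $\psi_{a,l}$ holomorphic. By (4), the numbers $c_{a,l}=\psi_{a,l}(g)=\varphi_{a,l}(z_a)-\varphi_{a,1}(z_a)$ are distinct for fixed $a$.

*Step 2: fixing the bad roots.* By (3), there are forms $p_1,\dots,p_r$ of degree $n-1-w$ such that $p_a(z_{a'})\ne0$ exactly when $a=a'$. By (4), the germ $N=\{v_1=\dots=v_r=0\}$ is smooth, and the map
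$$N\times\mathbb C^r\to V,\qquad (\nu,\tau)\mapsto \nu+h,\qquad h=S\,W(\nu)\sum_a\tau_ap_a,$$
is a local isomorphism at $(g,0)$.

Since $S$ divides $h$, we have $t(\nu+h)=t(\nu)$. Hence $h$ divides $G(\nu+h)-G(\nu)$, and so $W(\nu)$ divides $G(\nu+h)$. The latter has only $w$ roots near $\Theta$. Therefore $W(\nu+h)$ and $W(\nu)$ have the same roots.

By (4) again, $(\nu,v_1,\dots,v_r)$ is a system of coordinates at $g$. In these coordinates, the function $t$ and the hypersurface $\operatorname{disc}W=0$ are pulled back from $N$. The same then holds for each irreducible component of that hypersurface. Consequently, near $g$,
$$\widehat U=\{(\nu,v):\ \nu\in N^\circ,\ \ v_a\ne t(\nu)\psi_{a,l}(\nu,v)\text{ for all }a,l\},$$
where $N^\circ\subset N$ is the complement of a hypersurface containing $t=0$.

*Step 3: straightening.* Choose $\eta>0$ so that, for each $a$, the closed discs of radius $2\eta$ about the $c_{a,l}$ are disjoint. Let $\beta:\mathbb C\to[0,1]$ be smooth, equal to $1$ on $|y|\le\eta$ and to $0$ on $|y|\ge2\eta$. For $t\ne0$ set
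$$y_a=v_a-t\sum_l\beta(v_a/t-c_{a,l})\,(\psi_{a,l}-c_{a,l}).$$
The derivatives of $y-v$ with respect to $v$ are $O(|t|+\max|\psi_{a,l}-c_{a,l}|)$.

Take $\delta$ small, and then take $\nu$ in a neighborhood of $g$ on which $|t|$ is much smaller than $\delta$. On the polydisc of radius $2\delta$, the map $v\mapsto y-v$ is then a contraction of size less than $\delta/2$, and $y_a=v_a$ whenever $|v_a|\ge\delta/2$. It follows that $v\mapsto y$ is a diffeomorphism of the polydisc of radius $\delta$.

We may also assume that $|\psi_{a,l}-c_{a,l}|<\eta$. Either of the equations $v_{a,l}=0$ and $y_a=tc_{a,l}$ then forces $|v_a/t-c_{a,l}|<\eta$, and in that region $y_a-tc_{a,l}=v_{a,l}$. So the two equations are equivalent, and
$$B\cap\widehat U\simeq\{(\nu,y):\ \nu\in N^\circ,\ |y_a|<\delta,\ y_a\ne t(\nu)c_{a,l}\}.$$
This is the required bundle over $N^\circ$. The description of the loops follows from Step 1. ∎

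**Lemma 5.2.2.** *In the situation of Lemma 5.2.1, let $L$ be a local system of finite rank on $B\cap\widehat U$. Suppose that, for $\rho$ values of $a$, the loop around one of the punctures of $\Phi_a$ acts without the eigenvalue $1$. Then $H^q(B\cap\widehat U,L)=0$ for $q<\rho$.*

*Proof.* By the Leray spectral sequence, it is enough to treat the fibre. The fibre is aspherical, with fundamental group $\prod_a\pi_1(\Phi_a)$.

Consider a product $\Pi'\times\Pi$ acting on $L$, and an element $\gamma\in\Pi$ such that $\gamma-1$ is invertible on $L$. Then $\gamma-1$ is invertible on each $H^q(\Pi',L)$, so $H^0(\Pi,H^q(\Pi',L))=0$. By the Hochschild–Serre spectral sequence, adjoining the factor $\Pi$ extends the vanishing range by one. Adjoining any other factor does not shorten it. ∎

### 5.3. Constant coefficients

The next lemma is an instance of Vassiliev's method [Va], with the truncated resolutions of Mostovoy [Mo]. We include a proof because we need marked points.

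Let $P_n=\{(p,p'):\deg p<n\}$, a space of real dimension $2n$. Let $E$ be a finite-dimensional real affine space of semialgebraic sections, stable under translation by $P_n$. Assume that $E$ is *proper*, in the sense that hits are bounded on compact subsets of $E$.

Let $\mathcal M\subset\mathcal C^m$ be a locally closed subvariety, with $m\ge0$. Set
$$E(\mathcal M)=\{(s,(z_a,x_a)_{a\le m})\in E\times\mathcal M:\ u(z_a)=x_a\text{ for all }a\}.$$
We call the $z_a$ the *marks*. Let $E(\mathcal M)^\circ$ be the open subset where $s$ has no hits.

**Lemma 5.3.1.** *Let $\Lambda$ be $\mathbb Z$ or a field, and let $E_0\subset E$ be a coset of $P_n$. If $n\ge m+2(i+1)$, then the Gysin map*
$$H_c^{2n-i}(E_0(\mathcal M)^\circ,\Lambda)\to H_c^{\dim E-i}(E(\mathcal M)^\circ,\Lambda)$$
*is an isomorphism. It commutes with the permutations of the marks that preserve $\mathcal M$. For $m=0$, it is Poincaré dual to the map $H_i(E_0^\circ)\to H_i(E^\circ)$ induced by inclusion.*

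*Proof.* Let $\pi$ denote the projections to the real affine space $E/P_n$. For a constant sheaf on that space, compactly supported cohomology lives in the top degree, and the Gysin map of any point is an isomorphism onto it. By the Leray spectral sequence, it therefore suffices to show that $R^q\pi_!\Lambda_{E(\mathcal M)^\circ}$ is constant for $q\ge2n-i$.

Let $D=E(\mathcal M)\setminus E(\mathcal M)^\circ$. Let $\Xi$ be the space of points of $D$ equipped with a probability measure supported on at most $i$ hits. We give it a topology and a semialgebraic structure by means of the moments of degree less than $2i$, which determine the measure. The projection $\xi:\Xi\to D$ is proper. Its fibre is a simplex wherever there are at most $i$ hits.

Stratify $\Xi$ by the number of atoms of the measure and by the number of distinct points among the atoms and the marks. Choose a complement $E'$ to $P_n$ in the direction space of $E$. For $y\in E'$ and a point of $\Xi$, let $p$ be the polynomial of least degree that matches the first component of $y$ at the marks, and such that $(p,p')$ matches $y$ at the atoms. It has degree less than $n$ and varies continuously on each stratum. Translation by $y-(p,p')$ thus trivializes each stratum over $E/P_n$. Hence all the sheaves $R^q\pi_!\Lambda_\Xi$ are constant. The same argument applies to $E(\mathcal M)$.

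Now work in one fibre of $\pi$, and let $D'\subset D$ be the locus with more than $i$ hits. Consider a section together with its marks and $i+1$ distinct hits. Each distinct point contributes at most one complex parameter. It imposes two linear conditions if it is one of the chosen hits, and one otherwise. These conditions are independent, because $n\ge m+2(i+1)$. Allowing $i-1$ real parameters for the weights, we get
$$\dim_{\mathbb R}D'\le2n-2i-2,\qquad\dim_{\mathbb R}\xi^{-1}(D')\le2n-i-3.$$

The cone of $\Lambda_D\to R\xi_*\Lambda$ has zero stalks outside $D'$. A triangulation compatible with $D'$ shows that its compactly supported cohomology on the fibre vanishes above degree $2n-i-3$. Therefore $R^q\pi_!\Lambda_D=R^q\pi_!\Lambda_\Xi$ is constant for $q\ge2n-i-1$. The long exact sequence of $D\subset E(\mathcal M)$ finishes the proof. ∎

### 5.4. The space of sections

We use an elementary approximation principle. Let $\Gamma$ be open in a normed affine space, and take a directed family of affine subspaces with dense union. Then the homotopy and homology groups of $\Gamma$ are the direct limits of those of its intersections with these subspaces. Indeed, a map from a finite complex to $\Gamma$ can be replaced by a nearby piecewise linear map with vertices in the union.

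**Lemma 5.4.1.**

*(i) If $n\ge2(i+1)$, the jet map induces an isomorphism on $H_i(-,\Lambda)$, for $\Lambda=\mathbb Z$ or a field.*

*(ii) Theorem 4.2.2(i) holds.*

*(iii) For every $\mathbb Z[\mathbb Z^k]$-module $M$, the group $\mathbb Z^k$ acts trivially on $H_*(\Gamma_n,M)$.*

*Proof.* (i) Let $E_0=\{(f,f'):f\in A_n\}$. Let $E$ run over the sums of $E_0$ with finite-dimensional spaces of compactly supported semialgebraic sections. These spaces are proper, and their union is dense. Apply Lemma 5.3.1 with $m=0$ and pass to the limit.

(ii) Since $n\ge4$, part (i) shows that $\Gamma_n$ is connected and that $H_1(\Gamma_n)=\mathbb Z^k$.

This identification is given by linking numbers. Fill a loop of sections by a disc $D^2$ in the ambient affine space, and take the intersection numbers of the resulting map $D^2\times\mathbb C\to\mathbb C^3$ with the $\mathcal T_j$. The meridian $\gamma_j$ gives the $j$-th basis vector.

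For $R$ large, let $\Gamma_n^R\subset\Gamma_n$ consist of the sections equal to $(z^n,0)$ for $|z|\ge R$. Over this region, the complement of $\mathcal T$ is a fibre bundle. Its fibre $Q$ is $\mathbb C^2$ minus $d$ points, which is $2$-connected.

Trivializing the bundle radially, we see that gluing a fixed section over an annulus $R\le|z|\le R'$ is a homotopy equivalence between the corresponding spaces of sections. This applies to the inclusions $\Gamma_n^R\subset\Gamma_n^{R'}$, so $\Gamma^R_n\to\Gamma_n$ is a weak equivalence by the approximation principle. It also applies to a section over the annulus joining $(z^n,0)$ to $(z^{n'},0)$, which exists because $Q$ is simply connected. The resulting equivalence $\Gamma_n^R\to\Gamma_{n'}^{R'}$ preserves linking numbers.

(iii) Modifying sections on a small disc in $\{|z|>R\}$ gives a map $\Gamma_n^R\times\Omega^2Q\to\Gamma_n$ that extends the inclusion. A small $3$-sphere around a puncture of $Q$ belonging to $\mathcal T_j$ defines a loop in $\Omega^2Q$. By its linking numbers, this loop has class $\pm\gamma_j$. We obtain a homotopy from the weak equivalence $\Gamma^R_n\to\Gamma_n$ to itself, whose tracks have class $\pm\gamma_j$. Hence $\gamma_j$ acts as the identity on $H_*(\Gamma_n,M)$. ∎

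## 6. Proof of the results

### 6.1. Proof of Theorem 4.2.1

Let $K$ be the derived direct image of $L$ under $U\subset\mathbb P$. Then $K\in{}^pD^{\ge n}$ and $H^*(U,L)=H^*(\mathbb P,K)$.

The hypothesis gives $n\ge5i+3$. Choose a form $g_0$ of degree $n-i$ with a simple root at $\infty$, with $2i+1$ double roots outside $\Sigma$, and with all remaining roots simple and outside $\Sigma$. Set
$$Z=\{[g_0p]:\ p\ne0\text{ a form of degree }i\}.$$
This is a linear subspace of dimension $i$ contained in $\{t=0\}$. By Lemma 5.1.1, $H^i(U,L)$ injects into $H^i(Z,K)$.

Let $[g]\in Z$. At least $i+1$ double roots of $g_0$ are not roots of $p$, so $r(g)\ge i+1$.

To check (3), add the roots of $p$ to those of $g_0$ one at a time. Initially $r+db=2i+1+d$. Each new root increases this number by at most $3d-1$, the worst case being a double root that becomes triple. Thus
$$r(g)+e+d\,b(g)\le(3d+1)i+d+e+1\le n.$$

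The stalk of $K$ at $[g]$ can be computed on the cone $V\setminus\{0\}$. Each $\Phi_a$ contains a meridian of $\Delta_j$, because $\mathcal C_j$ has a branch over $z_a$. By Lemma 5.2.2, the stalk vanishes in degrees at most $i$. This holds at every point of $Z$, so $H^i(Z,K)=0$. ∎

### 6.2. Proof of Theorem 4.1.1(i)

By symmetry, we may consider the first factor $S_n$. After translating $f$, we may assume that $h_1=0$.

Set $s=4i+2$. Suppose that a partition of $n$ has at least $8i+3$ boxes below its first row. A column of length $l$ contains $\lfloor l/2\rfloor\ge(l-1)/2$ disjoint pairs, so the column group contains $s$ disjoint transpositions. The corresponding irreducible representation contains the sign character of the column group.

Let $\Pi\simeq(\mathbb Z/2)^s$ be generated by the transpositions $\sigma_a=(2a-1,2a)$, for $a\le s$, and let $\varepsilon$ be the character sending each $\sigma_a$ to $-1$. It is enough to prove that
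$$H^i(Y_n,\mathbb Q)^\varepsilon=0.\tag{5}$$

Let $X=(\mathbb P^1)^n\to\mathbb P$ send a tuple to the form with those roots. Let $L$ be the local system on $U_n$ of rational-valued functions on the orderings of the roots of $f+h_2,\dots,f+h_k$. Pull $L$ back to the preimage of $U_n$ in $X$, and let $K$ be its derived direct image on $X$. Then $K$ is $S_n$-equivariant, $K\in{}^pD^{\ge n}$, and $H^*(X,K)=H^*(Y_n,\mathbb Q)$.

For $J\subset\{1,\dots,s\}$ set
$$D_J=\{x_{2a-1}=x_{2a}\text{ for all }a\in J\},\qquad X_J=D_J\setminus\bigcup_{J'\supsetneq J}D_{J'}.$$
The $X_J$ form a $\Pi$-stable stratification of $X$, and $K|_{D_J}\in{}^pD^{\ge n-|J|}$. We prove (5) by showing that
$$H^q_c(X_J,K)^\varepsilon=0\qquad\text{for all }q\le i\text{ and all }J.\tag{6}$$

*The case $|J|\le3i+1$.* The stratum $X_J$ is the product of $(\mathbb P^1)^{n-2s+|J|}$ with $s-|J|$ copies of the affine surface $\mathbb P^1\times\mathbb P^1\setminus\text{diagonal}$. The direct image of $K$ on the affine factor lies in ${}^pD^{\ge2(s-|J|)}$. Since $2(s-|J|)>i$, Artin vanishing gives (6).

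*The case $|J|\ge3i+2$.* By descending induction on $J$ and the exact sequence of $X_J\subset D_J$, it suffices to prove that $H^q(D_J,K)^\varepsilon=0$ for $q\le i$.

Let $Z\subset D_J$ be cut out by $t=0$ and by $n-|J|-i-1$ general hyperplanes of $\mathbb P$. It is $\Pi$-stable. By Lemma 5.1.1, we may replace $D_J$ with $Z$.

We have $D_J\simeq(\mathbb P^1)^{n-|J|}$, with $|J|$ doubled coordinates and $n-2|J|$ single ones. At a given point, call a coordinate *isolated* if it lies outside $\Sigma$ and differs from all the others. Stratify $D_J$ by the coincidences among the coordinates and with the points of $\Sigma$. As the hyperplanes are general, $Z$ meets only strata of codimension at most $i+1$.

A cluster of $l$ equal coordinates has codimension $l$ at a point of $\Sigma$, and codimension $l-1$ elsewhere. On $Z$ there is always a cluster at $\infty$. So at a point $x\in Z$, at most $2i+1$ coordinates are not isolated.

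Let $J_0\subset J$ index the isolated doubled coordinates of $x$, and let $g$ be a form with roots $x$. We obtain
$$|J_0|\ge i+1,\qquad r(g)\le s+i,\qquad b(g)\le4i+2.$$
Thus $r(g)+k\,b(g)\le(4k+5)(i+1)\le n$, and (3) holds.

Near $x$, the preimage of $U_n$ is a Galois covering whose group is the stabilizer of $x$ in $S_n$. The $\sigma_a$ with $a\in J_0$ are central in that group. The part of the stalk $K_x$ on which they all act by $-1$ is therefore the direct limit of the groups $H^*(B\cap\widehat U,L\otimes L')$, where $L'$ is the corresponding summand of the regular representation.

For $a\in J_0$, consider the loop at the corresponding double root attached to the branch $\varphi=0$. It acts trivially on $L$, and it acts on $L'$ by $\sigma_a=-1$. By Lemma 5.2.2, this part of $K_x$ vanishes in degrees at most $i$.

Hence the $\varepsilon$-part of the direct image of $K|_Z$ on $Z/\Pi$ has no stalk cohomology in degrees at most $i$. This gives $H^q(Z,K)^\varepsilon=0$ for $q\le i$, and proves (6). ∎

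### 6.3. Proof of Theorem 4.1.1(ii)

By part (i), only partitions with $|\lambda^j|\le8i+2$ occur. Fix integers $m_j\le8i+2$, and let $\mathcal M$ parametrize $m_j$ distinct ordered points on $\mathcal C_j$, for each $j$. Put $E_n=\{(f,f'):f\in A_n\}$. Then
$$E_n(\mathcal M)^\circ=Y_n\Big/\prod_jS_{n-m_j},$$
a complex manifold of dimension $n$.

Let $n<n'$ both lie in the stated range, so that $n\ge\sum m_j+2(i+1)$. Set $\theta=(0,T^{n'})$ and consider the three affine spaces
$$E_n+\mathbb C\theta,\qquad \{(p,p')+\theta:\deg p\le n'\},\qquad E_{n'}+\mathbb C\theta.$$
The first and third are proper because hits are roots of the monic polynomials $f+h_j$. The second is proper because hits are roots of the monic polynomials $T^{n'}+p'+h_j'$.

Apply Lemma 5.3.1 to these spaces to compare, in turn, $E_n$, $E_n+\theta$, $E_{n'}+\theta$ and $E_{n'}$. By Poincaré duality, the representation
$$H^i(Y_n,\mathbb Q)^{\prod_j S_{n-m_j}}\tag{7}$$
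of $\prod_jS_{m_j}$ is independent of $n$.

We have $n\ge2m_j$. For $n\ge2m$, Pieri's rule shows that the $S_m$-module $V(\lambda)_n^{S_{n-m}}$ is independent of $n$. It is zero if $|\lambda|>m$, and it is the irreducible module attached to $\lambda$ if $|\lambda|=m$. So the representations (7) determine the multiplicities, by induction on $\sum|\lambda^j|$, in a way that does not involve $n$. ∎

### 6.4. Proof of Theorem 4.2.2

Part (i) was proved in Lemma 5.4.1. For part (ii), let $R=\mathbb Z[\mathbb Z^k]$. It is enough to show that $H_q(\Gamma_n,U_n;R)=0$ for $q\le i+1$. The universal coefficient spectral sequence then gives the same vanishing for every $M$.

These $R$-modules are finitely generated. For $H_q(U_n,R)$, this holds because $U_n$ has the homotopy type of a finite complex. For $\Gamma_n$, note that $n\ge2(i+2)$, so the groups $H_q(\Gamma_n,\mathbb Z)$ with $q\le i+1$ are finitely generated by Lemma 5.4.1(i). By Lemma 5.4.1(iii), the deck group acts trivially on the homology $H_*(\Gamma_n,R)$ of the universal abelian covering. The spectral sequence of the covering then gives finite generation of $H_q(\Gamma_n,R)$, by induction on $q\le i+1$.

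Suppose that $q\le i+1$ is the least degree with $H_q(\Gamma_n,U_n;R)\ne0$. By Nakayama's lemma, there is a residue field $\kappa$ of $R$ such that
$$H_q(\Gamma_n,U_n;\kappa)=H_q(\Gamma_n,U_n;R)\otimes_R\kappa\ne0.$$
Here $\kappa$ is viewed as a local system of rank one. If it is trivial, this contradicts Lemma 5.4.1(i).

Otherwise some $\gamma_j$ acts on $\kappa$ by a scalar different from $1$. Then $H_*(\Gamma_n,\kappa)=0$ by Lemma 5.4.1(iii). Moreover $H_{q-1}(U_n,\kappa)=0$, by Theorem 4.2.1 applied to the dual local system. This is again a contradiction. ∎

## 7. Applications

**Theorem 7.1 (The geometric Chowla conjecture over $\mathbb C$).** *Let $F$ be as in §3.1, and let $\widetilde A_n\to A_n$ be the double covering*
$$y^2=\operatorname{disc}_T F(T,f(T)).$$
*If $n\ge(3d+2)(i+1)+e$, then pull-back is an isomorphism*
$$H_c^{2n-i}(A_n,\mathbb Q)\simeq H_c^{2n-i}(\widetilde A_n,\mathbb Q).$$

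*Proof.* The invariant part of the right side is the left side. The anti-invariant part is $H_c^{2n-i}(U'_n,\mathrm{sgn})$, where $\mathrm{sgn}$ is the sign of the permutation of the roots of $F(T,f)$. This group is dual to $H^i(U'_n,\mathrm{sgn})$. The meridians $\gamma_j$ act by $-1$, so Theorem 4.2.1 applies. ∎

**Theorem 7.2 (Double loop spaces).** *Consider the case of shifts, and assume that the differences $h_j-h_{j'}$, for $j\ne j'$, are squarefree. Then (2) holds for every local system on $\Omega^2(\bigvee_kS^3)$. In particular, the commutator subgroup of $\pi_1(U_n)$ is perfect for $n\ge6k+4$.*

*Proof.* The curves $\mathcal T_j$ are the graphs of the maps $(-h_j,-h_j')$, and they are disjoint by assumption. Over a disc, their complement is a trivial bundle whose fibre is homotopy equivalent to $\bigvee_kS^3$. Hence $\Gamma_n^R\simeq\Omega^2(\bigvee_kS^3)$. The fundamental group of this space is $\mathbb Z^k$, so Theorem 4.2.2 covers all of its local systems.

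Now take $M=\mathbb Z[\mathbb Z^k]$ and $i=1$. The left side of (2) is the abelianization of the commutator subgroup of $\pi_1(U_n)$. The right side is the first homology group of a simply connected space, so it is zero. ∎

**Remark 7.3 (The Hardy–Littlewood local systems).** Let $\mathrm{St}_j$ be the standard local system of rank $n-1$ attached to the roots of $f+h_j$. Its $m$-th exterior power has depth $m$. By Theorem 4.1.1, for $n\ge8(k+1)(i+1)$ the group
$$H^i\big(U_n,\ \textstyle\bigwedge^{m_1}\mathrm{St}_1\otimes\dots\otimes\bigwedge^{m_k}\mathrm{St}_k\big)$$
has dimension independent of $n$, and it vanishes unless all $m_j\le8i+2$. These are the complex counterparts of the groups whose Frobenius traces count prime $k$-tuples of polynomials over a finite field.
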